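\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=1.25cm,label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Cc}{C_{\mathrm{c}}^\infty}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
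\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{De Giorgi's formula for the total variation, volume growth, and Poincar\'e inequalities\\ on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study De Giorgi's formula $\Var(u)=\lim_{t\downarrow0}\Vert\nabla\sP_tu\Vert_{L^1}$ for the heat flow $(\sP_t)_{t\geq0}$ of an arbitrary complete Riemannian manifold. It holds for every $u\in L^1$ if and only if $\sP_t$ is uniformly bounded on $W^{1,1}$ for small $t$. This forces stochastic completeness, and it is guaranteed by an exponentially integrable lower Ricci bound.

For compactly supported $u$ we find the exact volume condition. Given a nondecreasing $\omega$, the formula holds on all manifolds with volume growth at most $\exp(r^2\omega(r))$ if and only if
\[
\liminf_{R\to\infty}\int_R^{\exp(R^2)}\frac{\mathrm{d}r}{r\,\omega(r)}>0.
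\]
Otherwise there is a recurrent manifold with this growth on which $\nabla\sP_tu\notin L^1$ for every $t>0$ and every nonzero integrable $u\geq0$.

Lastly, under two-sided Gaussian heat kernel bounds, the validity of the formula on $L^1$ is equivalent to an integrated $L^1$-Poincar\'e inequality, and hence is invariant under quasi-isometries. It holds under doubling and the $1$-Poincar\'e inequality, but can fail under doubling and all $p$-Poincar\'e inequalities with $p>1$.
\end{abstract}

\tableofcontents

\section{Main results}

Let $(M,g)$ be a complete, connected, noncompact smooth Riemannian manifold of dimension $d\geq2$ with empty boundary. Its distance and volume measure are denoted by $\rho$ and $\m$, its open balls by $\B_r(x)$, and we put $V(x,r):=\m[\B_r(x)]$. The heat flow is $\sP_t:=\e^{t\Delta/2}$, and $X^x$ is Brownian motion issued from $x\in M$, with lifetime $\zeta^x$. We abbreviate the norm of $L^p(M)$ by $\Vert\cdot\Vert_p$. The \emph{total variation} of $u\in L^1(M)$ is
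\[
\Var(u):=\sup\Big\{\int_Mu\dv Y\d\m:\ Y\text{ a smooth compactly supported vector field},\ |Y|\leq1\Big\}.
\]
The space $\BV(M)$ consists of all $u$ with $\Vert u\Vert_{\BV}:=\Vert u\Vert_1+\Var(u)<\infty$. It contains $W^{1,1}(M)$ as a closed subspace. The perimeter of a set $E$ of finite measure is $\Var(\One_E)$.

This paper is about \emph{De Giorgi's formula}
\begin{equation}\label{DG}
\Var(u)=\lim_{t\downarrow0}\Vert\nabla\sP_tu\Vert_1,
\end{equation}
whose right-hand side is the original definition of perimeter in $\R^d$ \cite{DG}. We say that $M$ has the \emph{De Giorgi property} if \eqref{DG} holds, as an identity in $[0,\infty]$, for every $u\in L^1(M)$.

This property is known under lower Ricci bounds, either constant \cite{MPPP,CM} or of Kato type \cite{GP}. Deciding it on general complete manifolds is the problem formulated in \cite{Gen}, where it is attributed to Pallara. We show that the answer is negative, even for smooth compactly supported functions on stochastically complete manifolds, and we give three necessary and sufficient conditions. The first is valid on every $M$, see Section \ref{S:general}. The second concerns volume growth, see Section \ref{S:volume}. The third is geometric and applies under Gaussian heat kernel bounds, see Section \ref{S:Gauss}.

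\subsection{A general criterion and variable lower Ricci bounds}\label{S:general}

According to our first result, an estimate with an arbitrary constant already implies the exact identity \eqref{DG}.

\begin{theorem}\label{T:criterion}
The following statements about $M$ are equivalent:
\begin{enumerate}
\item $M$ has the De Giorgi property,
\item $\limsup_{t\downarrow0}\Vert\nabla\sP_tu\Vert_1<\infty$ for every $u\in W^{1,1}(M)$,
\item there is $C<\infty$ with $\Vert\nabla\sP_t\phi\Vert_1\leq C\,\Vert\phi\Vert_{\BV}$ for every $\phi\in\Cc(M)$ and $t\in(0,1]$,
\item $(\sP_t)_{t\geq0}$ restricts to a strongly continuous semigroup on $W^{1,1}(M)$.
\end{enumerate}
Moreover, if $\limsup_{t\downarrow0}\Vert\nabla\sP_tu\Vert_1<\infty$ for a single nonnegative $u\in L^1(M)\setminus\{0\}$, then $M$ is stochastically complete.
\end{theorem}

\begin{corollary}\label{C:Ricci}
Suppose that $\Ric\geq k\,g$ for a continuous function $k\colon M\to\R$ whose negative part satisfies
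\begin{equation}\label{expint}
\mathsf{C}_t:=\sup_{x\in M}\mathbb{E}\Big[\e^{\int_0^tk^-(X_s^x)/2\d s}\,\One_{\{t<\zeta^x\}}\Big]<\infty\quad\text{for every }t>0.
\end{equation}
Then $M$ has the De Giorgi property.
\end{corollary}

Both statements are proved in Section \ref{S:proof1}.

We compare them with the literature. Miranda, Pallara, Paronetto and Preunkert \cite{MPPP} proved \eqref{DG} for noncollapsed manifolds with Ricci curvature bounded from below, and Carbonaro and Mauceri \cite{CM} removed the noncollapsing. G\"uneysu and Pallara \cite{GP} allowed the negative part of $\Ric$ to belong to the Kato class. In that case Khasminskii's lemma yields \eqref{expint} together with $\mathsf{C}_t\to1$ as $t\downarrow0$, and this convergence is what produces the exact constant in \eqref{DG}. Theorem \ref{T:criterion} makes it unnecessary. Condition \eqref{expint} is the one studied by Braun and G\"uneysu \cite{BG}. From there we take the Feynman--Kac gradient bound, which rests on \cite{DT}, and the resulting stochastic completeness. The last assertion of Theorem \ref{T:criterion} uses a cutoff argument of Bakry \cite{Bak}, see also \cite[Section 3.1]{BG}.

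\subsection{Compactly supported functions and volume growth}\label{S:volume}

Given a nondecreasing function $\omega\colon[1,\infty)\to[1,\infty)$, we consider manifolds for which
\begin{equation}\label{growth}
\log V(o,r)\leq r^2\,\omega(r)\quad\text{for some }o\in M\text{ and all large }r,
\end{equation}
and we introduce the integral test
\begin{equation}\label{test}
\liminf_{R\to\infty}\int_R^{\exp(R^2)}\frac{\mathrm{d}r}{r\,\omega(r)}>0.
\end{equation}

\begin{theorem}\label{T:volume}
Let $\omega\colon[1,\infty)\to[1,\infty)$ be nondecreasing.
\begin{enumerate}
\item If \eqref{test} holds and $M$ satisfies \eqref{growth}, then \eqref{DG} holds for every compactly supported $u\in L^1(M)$.
\item If \eqref{test} fails, then for every $d\geq2$ there is a complete rotationally symmetric metric on $\R^d$ which satisfies \eqref{growth}, whose Brownian motion is recurrent, and for which
\[
\Vert\nabla\sP_tu\Vert_1=\infty\quad\text{for every }t>0\text{ and every nonnegative }u\in L^1(M)\setminus\{0\}.
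\]
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{S:proof2}. The manifolds in (ii) are stochastically complete, yet the right-hand side of \eqref{DG} assigns infinite perimeter to every set of positive finite measure.

The test \eqref{test} holds for $\omega(r)=C\log(\e r)$ and fails for $\omega(r)=\log^{1+\varepsilon}(\e r)$. It is strictly stronger than Grigor'yan's condition $\int^\infty\mathrm{d}r/(r\,\omega(r))=\infty$ for stochastic completeness \cite{Gri99}. To see this, take $R_1:=1$, $R_{j+1}:=R_j\exp(R_j^3)$, and $\omega:=R_j^3$ on $[R_j,R_{j+1})$. The subdivision of time according to dyadic annuli in our proof of (i) is familiar from the study of nonexplosion and escape rates \cite{Gri99,Tak,HQ}.

The closest earlier work is the preprint of Gennaioli \cite{Gen}. It exhibits a stochastically incomplete weighted manifold on which \eqref{DG} fails for the indicator functions of complements of bounded sets, which are not integrable. It also asks about integrable functions of unbounded support, a question answered by Theorem \ref{T:criterion} and Theorem \ref{T:example}. We must point out that Theorem 1.1 of \cite{Gen}, in the version of May 2026, asserts \eqref{DG} for compactly supported functions on \emph{every} complete manifold. This is incompatible with Theorem \ref{T:volume}, and already with the last assertion of Theorem \ref{T:criterion}. The step which fails is the bound for the integral of $|\nabla\sP_tu|$ over the complement of a ball, derived there from Lemma 2.2. In our examples that integral is infinite.

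\subsection{A geometric characterization under Gaussian bounds}\label{S:Gauss}

We write $f_B:=\fint_Bf\d\m$ for the mean of $f$ over $B$. We say that $M$ satisfies \eqref{D}, respectively \eqref{P} with $p\in[1,\infty)$, if for every $R>0$ there is $C_R<\infty$ such that for all $x\in M$, $r\in(0,R]$ and $f\in C^\infty(M)$,
\begin{gather}
V(x,2r)\leq C_R\,V(x,r),\tag{D}\label{D}\\
\fint_{\B_r(x)}|f-f_{\B_r(x)}|\d\m\leq C_R\,r\,\Big(\fint_{\B_r(x)}|\nabla f|^p\d\m\Big)^{1/p}.\tag{P$_p$}\label{P}
\end{gather}
Together, (D) and (P$_2$) are equivalent to two-sided Gaussian heat kernel bounds on bounded time intervals \cite{SC}. For $u\in L^1(M)$ and $r>0$ we set
\[
\sE_r(u):=\int_M\fint_{\B_r(x)}|u(x)-u(y)|\d\m(y)\d\m(x).
\]
Thus $\sE_r(u)/r$ is the approximate $1$-energy of Korevaar and Schoen \cite{KS}. It turns out that the right-hand side of \eqref{DG} measures this energy, whether or not it is comparable to $\Var(u)$.

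\begin{theorem}\label{T:Gauss}
Assume \textnormal{(D)} and \textnormal{(P$_2$)}.
\begin{enumerate}
\item There is $C<\infty$ such that for every $u\in L^1(M)$ and $r\in(0,1]$,
\begin{equation}\label{twosided}
C^{-1}\,\Vert\nabla\sP_{r^2}u\Vert_1\leq\frac{\sE_r(u)}{r}\leq C\sup_{0<t\leq r^2}\Vert\nabla\sP_tu\Vert_1.
\end{equation}
\item $M$ has the De Giorgi property if and only if there is $C<\infty$ such that
\begin{equation}\label{IP}
\sE_r(\phi)\leq C\,r\,\big(\Vert\nabla\phi\Vert_1+\Vert\phi\Vert_1\big)\quad\text{for every }\phi\in\Cc(M),\ r\in(0,1].
\end{equation}
\end{enumerate}
\end{theorem}

Two metrics $g$ and $g'$ on $M$ are called quasi-isometric if $\Lambda^{-2}g\leq g'\leq\Lambda^2g$ for a constant $\Lambda\geq1$.

\begin{corollary}\label{C:QI}
Among the manifolds satisfying \textnormal{(D)} and \textnormal{(P$_2$)}, the De Giorgi property is invariant under quasi-isometries. It holds whenever \textnormal{(D)} and \textnormal{(P$_1$)} do.
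\end{corollary}

Conditions (D) and (P$_1$) hold if $\Ric$ is bounded from below \cite{Bus} and, by \cite{CMT,Raj}, if its negative part is in the Kato class. Hence the theorems of \cite{MPPP,CM,GP} extend to all metrics quasi-isometric to those treated there, regardless of their curvature. The exponent $1$ in Corollary \ref{C:QI} cannot be raised.

\begin{theorem}\label{T:example}
For every $d\geq2$ there is a complete metric on $\R\times\mathbb{S}^{d-1}$ which satisfies \textnormal{(D)} and \textnormal{(P$_p$)} for every $p>1$, with constants independent of $R$, and which admits a smooth open set $E$ of finite measure and finite perimeter such that
\[
\limsup_{t\downarrow0}\Vert\nabla\sP_t\One_E\Vert_1=\infty.
\]
\end{theorem}

Theorem \ref{T:Gauss} and Corollary \ref{C:QI} are proved in Section \ref{S:proof3}, and Theorem \ref{T:example} in Appendix \ref{S:example}.

A few words on related results. On doubling metric spaces with a $1$-Poincar\'e inequality, Marola, Miranda and Shanmugalingam \cite{MMS} characterized $\BV$ by an energy of the type $\sE_r$. Their characterization of De Giorgi type requires an additional Bakry--\'Emery condition. In \cite{ABCRST}, $\BV$ is identified with a heat semigroup Besov class under Gaussian bounds and a weak Bakry--\'Emery estimate. Inequality \eqref{IP} is a variant of the pseudo-Poincar\'e inequality of \cite{CSC}. That integrated gradient bounds follow from heat kernel upper bounds without curvature is well known, see e.g.~\cite{CD}, and the first inequality in \eqref{twosided} is of this kind. The main point is the second one. Manifolds of revolution were used to separate $L^1$- from $L^2$-inequalities in \cite{CL}.

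\subsection{Weighted manifolds}

Theorem \ref{T:criterion}, part (i) of Theorem \ref{T:volume} and Theorem \ref{T:Gauss} hold with the same proofs if $\m$ is multiplied by a smooth positive density, and $\dv$ and $\Delta$ are replaced by their weighted versions. So does Corollary \ref{C:Ricci}, with the Bakry--\'Emery tensor in place of $\Ric$, by \cite[Section 1.3]{BG}. All our counterexamples are unweighted.

\section{Preliminaries}\label{S:prelim}

The letters $C$ and $c$ denote positive finite constants which may change from line to line.

\paragraph*{Functions of bounded variation} We refer to \cite{MPPP,GP} for the following facts. The functional $\Var$ is convex and lower semicontinuous on $L^1(M)$, and $\Var(u)=\Vert\nabla u\Vert_1\in[0,\infty]$ if $u$ is smooth. By Fubini's theorem, the variation of an $L^1(M)$-valued integral is at most the integral of the variations. The space $\Cc(M)$ is dense in $W^{1,1}(M)$, and for every $u\in\BV(M)$ there are $\phi_n\in\Cc(M)$ with
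\begin{equation}\label{strict}
\Vert\phi_n-u\Vert_1\to0\quad\text{and}\quad\Vert\nabla\phi_n\Vert_1\to\Var(u).
\end{equation}
Completeness provides cutoff functions $\psi_n\in\Cc(M)$ with values in $[0,1]$ which are eventually equal to $1$ on every compact set and satisfy $\Vert\nabla\psi_n\Vert_\infty\to0$. The derivative of $u\in\BV(M)$ is a finite measure, so the Leibniz rule gives
\begin{equation}\label{tail}
\Vert(1-\psi_n)\,u\Vert_{\BV}\to0.
\end{equation}

\paragraph*{Heat flow} Our reference is \cite{Gri09}. The heat kernel $\sfp_t(x,y)$ is smooth, positive and symmetric, and $(\sP_t)_{t\geq0}$ is a strongly continuous contraction semigroup on $L^1(M)$. For $u\in L^1(M)$, the function $\sP_tu$ is smooth for $t>0$. Consequently, $u\mapsto\Vert\nabla\sP_tu\Vert_1$ is lower semicontinuous on $L^1(M)$, and
\begin{equation}\label{lsc}
\Var(u)\leq\liminf_{t\downarrow0}\Vert\nabla\sP_tu\Vert_1.
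\end{equation}
Only the opposite bound for the limit superior, with $u\in\BV(M)$, is therefore at stake in \eqref{DG}. On closed manifolds, \eqref{DG} is always true \cite{MPPP}.

If $\sP_t\One_M(x)=1$ for one $t>0$ and one $x\in M$, then $M$ is stochastically complete \cite[Theorem 6.2]{Gri99}. We also need Takeda's inequality \cite{Tak}, see \cite[Chapter 12]{Gri09}, in the following form. There are absolute constants $C_*,c_*>0$ such that
\begin{equation}\label{Takeda}
\int_{\B_{r/2}(o)}\sP_t\One_{M\setminus\B_r(o)}\d\m\leq C_*\,V(o,r)\,\e^{-c_*r^2/t}\quad\text{for every }o\in M,\ r,t>0.
\end{equation}

\paragraph*{Doubling and Poincar\'e inequalities} Assume (D). By \cite[Section 9]{HK}, (P$_p$) is equivalent to its weak form, in which the ball on the right-hand side is dilated by a fixed factor. It is also equivalent to the form with an $L^p$-mean on the left-hand side. In particular, the conjunction of (D) and (P$_p$) is invariant under quasi-isometries. Under (D) and (P$_2$), the manifold is stochastically complete and
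\begin{equation}\label{Gauss}
\sfp_t(x,y)+t\,|\partial_t\sfp_t(x,y)|\leq\frac{C}{V(x,\sqrt t)}\,\e^{-\kappa\rho(x,y)^2/t}\quad\text{for every }x,y\in M,\ t\in(0,4],
\end{equation}
with some $\kappa>0$, see \cite[Sections 5.4 and 5.5]{SC}.

Lastly, under (D) the volumes $V(y,s)$ and $V(z,s)$ are comparable whenever $\rho(y,z)<s\leq4$. Hence Fubini's theorem yields, for Borel $f\geq0$, Borel $A\subset M$ and $s\in(0,4]$,
\begin{equation}\label{average}
c\int_{\{y\,:\,\B_s(y)\subset A\}}f\d\m\leq\int_A\fint_{\B_s(z)}f\d\m\d\m(z)\leq C\int_{\{y\,:\,\B_s(y)\cap A\neq\emptyset\}}f\d\m.
\end{equation}

\section{Proof of Theorem \ref{T:criterion} and Corollary \ref{C:Ricci}}\label{S:proof1}

\subsection{Localization}

The exact constant in \eqref{DG} comes from a comparison with a closed manifold. To control the error, a crude bound integrated in time is enough.

\begin{lemma}\label{L:local}
Suppose that for every compact $K\subset M$ there are $C,T>0$ such that
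\begin{equation}\label{crude}
\int_0^T\Vert\nabla\sP_t\phi\Vert_1\d t\leq C\,\big(\Vert\phi\Vert_\infty+\Vert\nabla\phi\Vert_\infty\big)
\end{equation}
for every $\phi\in\Cc(M)$ supported in $K$. Then \eqref{DG} holds for every compactly supported $u\in L^1(M)$.
\end{lemma}

\begin{proof}
By \eqref{lsc} we may assume $u\in\BV(M)$. Choose $\chi\in\Cc(M)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\supp u$. A neighborhood of $K:=\supp\chi$ is isometric to an open subset of a closed Riemannian manifold $\hat M$, obtained by doubling a large smooth domain. Let $h_t$ be the heat flow of $u$ on $\hat M$. Outside $\supp u$ we have $h_t\to0$ in $L^1$ as $t\downarrow0$. Extended by zero to $t\leq0$, the function $h$ thus solves the heat equation in the sense of distributions on $\R\times(\hat M\setminus\supp u)$. By hypoellipticity it is smooth there. It follows that
\[
F_t:=\Big(\frac12\Delta-\partial_t\Big)(\chi h_t)=\langle\nabla\chi,\nabla h_t\rangle+\frac12\,h_t\,\Delta\chi
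\]
is smooth on $[0,\infty)\times M$, is supported in $K$, and satisfies $F_0=0$.

For $0<s<t$, the derivative of $\sP_{t-s}(\chi h_s)$ with respect to $s$ is $-\sP_{t-s}F_s$. Moreover $\chi h_s\to u$ in $L^1(M)$ as $s\downarrow0$. Writing $F_s=\int_0^s\dot F_\sigma\d\sigma$, we obtain
\[
\sP_tu=\chi h_t+\int_0^t\sP_{t-s}F_s\d s=\chi h_t+\int_0^t\!\int_0^{t-\sigma}\sP_\tau\dot F_\sigma\d\tau\d\sigma.
\]
By \eqref{crude}, the last term has variation $O(t)$ as $t\downarrow0$. Therefore
\[
\Vert\nabla\sP_tu\Vert_1\leq\Vert\nabla h_t\Vert_{L^1(\hat M)}+\int_M|h_t|\,|\nabla\chi|\d\m+O(t).
\]
The first summand tends to $\Var(u)$ by \eqref{DG} on $\hat M$, and the second tends to zero.
\end{proof}

\subsection{The equivalences and stochastic completeness}

\begin{proof}[Proof of Theorem \ref{T:criterion}]
Each of (i) and (iv) clearly implies (ii).

Assume (ii). The sets
\[
\big\{u\in W^{1,1}(M):\Vert\nabla\sP_tu\Vert_1\leq n\text{ for every }t\in(0,1/n]\big\},\quad n\in\N,
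\]
are closed, convex and symmetric, and they cover $W^{1,1}(M)$. By Baire's theorem one of them is a neighborhood of zero. Hence $\sP_t$ is uniformly bounded on $W^{1,1}(M)$ for $t\leq1/n$, and then for $t\leq1$ by the semigroup law. This gives (iii).

Assume (iii). By \eqref{strict} and lower semicontinuity, the estimate in (iii) extends to $\BV(M)$. It also implies \eqref{crude}. Given $u\in\BV(M)$, Lemma \ref{L:local} applied to $\psi_nu$ shows that
\[
\limsup_{t\downarrow0}\Vert\nabla\sP_tu\Vert_1\leq\Var(\psi_nu)+C\,\Vert(1-\psi_n)\,u\Vert_{\BV}.
\]
By \eqref{tail} the right-hand side tends to $\Var(u)$, which proves (i). Furthermore, for $\phi\in\Cc(M)$ the identity $\sP_t\phi-\phi=\frac12\int_0^t\sP_s\Delta\phi\d s$ gives $\Vert\sP_t\phi-\phi\Vert_{\BV}=O(t)$. Now (iv) follows from the density of $\Cc(M)$ in $W^{1,1}(M)$.

For the last assertion, choose $t>0$ such that $S:=\sup_{0<s\leq t}\Vert\nabla\sP_su\Vert_1<\infty$. Then
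\[
\Big|\int_M(\sP_tu-u)\,\psi_n\d\m\Big|=\frac12\,\Big|\int_0^t\!\int_M\langle\nabla\sP_su,\nabla\psi_n\rangle\d\m\d s\Big|\leq\frac{tS}{2}\,\Vert\nabla\psi_n\Vert_\infty.
\]
Letting $n\to\infty$ and using symmetry, we get $\int_Mu\,(1-\sP_t\One_M)\d\m=0$. So $\sP_t\One_M$ equals $1$ somewhere, and $M$ is stochastically complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Ricci}]
By \cite[Theorem 1.1]{BG}, $M$ is stochastically complete, so that $\mathsf{C}_t$ is nondecreasing in $t$. The Feynman--Kac formula on $1$-forms \cite[Theorem B.4]{DT}, as recorded in \cite[Section 2]{BG}, gives for $\phi\in\Cc(M)$ that
\[
|\nabla\sP_t\phi|\leq\mathsf{T}_t|\nabla\phi|,\quad\text{where}\quad\mathsf{T}_tf(x):=\mathbb{E}\Big[\e^{\int_0^tk^-(X_s^x)/2\d s}\,f(X_t^x)\Big].
\]
By the reversibility of Brownian motion, $\mathsf{T}_t$ is symmetric with respect to $\m$ on nonnegative functions. For $t\leq1$ we infer
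\[
\Vert\nabla\sP_t\phi\Vert_1\leq\int_M|\nabla\phi|\,\mathsf{T}_t\One_M\d\m\leq\mathsf{C}_1\,\Vert\nabla\phi\Vert_1.
\]
Thus (iii) in Theorem \ref{T:criterion} holds.
\end{proof}

\section{Proof of Theorem \ref{T:volume}}\label{S:proof2}

In this section $\B_r:=\B_r(o)$.

\subsection{From the integral test to De Giorgi's formula}

\begin{proof}[Proof of \textnormal{(i)} in Theorem \ref{T:volume}]
We fix a compact set $K$ and verify \eqref{crude}. Let $c_0>0$ be a lower bound for the integral in \eqref{test} for all large $R$. This integral is at most $R^2/\omega(R)$. Hence $\omega(R)\leq R^2/c_0$, and
\begin{equation}\label{quartic}
\log V(o,r)\leq r^4/c_0\quad\text{for all large }r.
\end{equation}
Put $T:=c_*c_0/12$, with $c_*$ as in \eqref{Takeda}.

\textbf{Step 1.} \textit{Tail of the heat flow.} We claim that for all large $L$,
\begin{equation}\label{heat tail}
\int_K\sP_t\One_{M\setminus\B_L}\d\m\leq C\,L^{-10}\quad\text{for every }t\in(0,T].
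\end{equation}
Write $L=\exp(R^2)$, where $R$ is large and $K\subset\B_{R/2}$. Let $r_i:=2^{i-1}R$, and let $n$ be the largest index with $r_n\leq L$. Then $n\leq2R^2$, and by monotonicity of $\omega$,
\[
\Sigma:=\sum_{i=1}^n\frac1{\omega(r_i)}\geq\int_R^{2r_n}\frac{\mathrm{d}r}{r\,\omega(r)}\geq c_0.
\]
The times $t_i:=t/(\Sigma\,\omega(r_i))$, $1\leq i\leq n$, add up to $t$. Define $h_n:=\One_{M\setminus\B_L}$ and $h_{i-1}:=\sP_{t_i}h_i$. We have $h_i\leq h_i\One_{\B_{r_i}}+\One_{M\setminus\B_{r_i}}$. Thus $L^1$-contractivity, \eqref{Takeda} and \eqref{growth} give
\[
\int_{\B_{r_{i-1}}}h_{i-1}\d\m-\int_{\B_{r_i}}h_i\d\m\leq C_*\exp\Big(r_i^2\,\omega(r_i)\Big(1-\frac{c_*\Sigma}{t}\Big)\Big)\leq C_*\,\e^{-11R^2}.
\]
Since $h_n$ vanishes on $\B_{r_n}$, summing over $i$ bounds the left-hand side of \eqref{heat tail} by $2C_*R^2\,\e^{-11R^2}\leq CL^{-10}$.

\textbf{Step 2.} \textit{The gradient on an annulus.} Let $\phi\not\equiv0$ be continuous and supported in $K$, with $0\leq\phi\leq1$. Then $v:=\sP_t\phi$ takes values in $(0,1]$ for $t>0$. By symmetry and \eqref{heat tail}, its integral over $M\setminus\B_L$ is at most $CL^{-10}$ for $t\leq T$.

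For large $L$, let $A_L:=\B_{4L}\setminus\B_{2L}$ and $\delta:=L^{-4}$. Let $\eta$ be a compactly supported $1$-Lipschitz function which equals $1$ on $A_L$ and vanishes on $\B_L$. Integration by parts and Young's inequality yield
\begin{align*}
\frac1{1+\delta}\,\frac{\mathrm{d}}{\mathrm{d}t}\int_M\eta^2\,v^{1+\delta}\d\m
&=-\frac\delta2\int_M\eta^2\,v^{\delta-1}\,|\nabla v|^2\d\m-\int_M\eta\,v^\delta\,\langle\nabla\eta,\nabla v\rangle\d\m\\
&\leq-\frac\delta4\int_M\eta^2\,v^{\delta-1}\,|\nabla v|^2\d\m+\frac1\delta\int_{M\setminus\B_L}v\d\m.
\end{align*}
As $\eta\phi=0$, integrating in time gives
\[
\int_0^T\!\int_{A_L}v^{\delta-1}\,|\nabla v|^2\d\m\d t\leq C\,\delta^{-2}L^{-10}=C\,L^{-2}.
\]
On the other hand, H\"older's inequality and \eqref{quartic} imply
\[
\int_{A_L}v^{1-\delta}\d\m\leq\m[K]^{1-\delta}\,V(o,4L)^\delta\leq C.
\]
By the Cauchy--Schwarz inequality, $\int_0^T\!\int_{A_L}|\nabla v|\d\m\d t\leq C/L$.

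\textbf{Step 3.} \textit{Conclusion.} We sum the last bound over $L=2^jL_0$, $j\geq0$, where $L_0$ is large and independent of $\phi$. On $\B_{2L_0}$ we use the Cauchy--Schwarz inequality and the spectral bound $\Vert\nabla\sP_t\phi\Vert_2\leq t^{-1/2}\,\Vert\phi\Vert_2$. This shows $\int_0^T\Vert\nabla\sP_t\phi\Vert_1\d t\leq C$, uniformly over all $\phi$ as in Step 2. Splitting a general $\phi$ into its positive and negative parts gives \eqref{crude}, and Lemma \ref{L:local} applies.
\end{proof}

\subsection{From the failure of the integral test to a recurrent counterexample}

The metric will contain a sequence of annuli with a strong outward drift. Brownian motion is unlikely to reach such an annulus by a given time, but if it does, it is carried far enough to outweigh this small probability.

\begin{proof}[Proof of \textnormal{(ii)} in Theorem \ref{T:volume}]
\textbf{Step 1.} \textit{The metric.} Let $R_i\to\infty$ be a sequence along which the integral in \eqref{test} tends to zero. Then $\omega$ is unbounded. So for each fixed $j\in\N$, the integral of $1/(r\,\omega(r))$ over $[R_i/(2j),\exp(R_i^2)]$ tends to zero as well. Averaging $\omega(sr)$ over $s\in(1/2,1)$ against a smooth compactly supported probability density, we find a smooth nondecreasing function $\beta$ on $[2,\infty)$ with
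\[
r\leq r\,\omega(r/2)\leq\beta(r)\leq r\,\omega(r).
\]
For every $j$ there are thus arbitrarily large numbers $a_j$, of the form $R_i/j$, such that
\begin{equation}\label{fast}
\int_{a_j}^{L_j}\frac{\mathrm{d}r}{\beta(r)}\leq\frac1j,\quad\text{where}\quad L_j:=\exp(j^2a_j^2).
\end{equation}
Put $N_0:=2$ and $N_j:=L_j+j\,\beta(L_j)$.

We consider the complete metric $g=\mathrm{d}r^2+\ell(r)^2g_{\mathbb{S}^{d-1}}$ on $\R^d$, with origin $o$. On $[0,2]$ we take $\ell$ smooth and nondecreasing, with $\ell(r)=r$ near $0$ and $\ell=1$ near $2$. Beyond $2$, it is determined by $b:=\Delta r=(d-1)\,\ell'/\ell$. We choose the numbers $a_j\geq N_{j-1}+3$ and the smooth function $b$ inductively, so that \eqref{fast} holds and
\begin{enumerate}[label=\alph*.]
\item $-1\leq b\leq\beta$ on $[2,\infty)$,
\item $b=-1$ on $[N_{j-1}+1,a_j-1]$, and $\ell\leq1$ on $[a_j-2,a_j-1]$,
\item $b=\beta$ on $[a_j,L_j]$, and $b$ is nondecreasing and at most $2\beta(L_j)$ on $[a_j,N_j]$.
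\end{enumerate}
The second part of b.~follows from the first once $a_j$ is large enough. By a.~we have $\ell(r)^{d-1}\leq\exp(r^2\omega(r)/2)$ for $r\geq2$, which implies \eqref{growth}. By b.~we have $\int_2^\infty\ell^{1-d}\d r=\infty$. So Brownian motion is recurrent \cite[Section 5]{Gri99}, and in particular does not explode.

\textbf{Step 2.} \textit{Reaching the region of large drift.} Fix $x\neq o$ and $t>0$. Since $d\geq2$, the process $X^x$ does not hit $o$. Its radial part $\varrho_s:=\rho(o,X_s^x)$ satisfies
\[
\mathrm{d}\varrho_s=\mathrm{d}W_s+\frac12\,b(\varrho_s)\d s
\]
for a real Brownian motion $W$. In what follows $j$ is large, in particular $a_j>\rho(o,x)$ and $4/j\leq t\leq j$. Let $\tau$ be the time at which $\varrho$ first hits $a_j+1$. Since $b\geq-1$ everywhere,
\[
\mathbb{P}[\tau\leq t/2]\geq\mathbb{P}\big[W_{t/2}\geq a_j+1+t/4\big]\geq\e^{-2a_j^2/t}.
\]
Set $W_s':=W_{\tau+s}-W_\tau$. By the strong Markov property, the event
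\[
\Omega_j:=\{\tau\leq t/2\}\cap\big\{|W_s'|<1\text{ for every }s\in[0,t]\big\}
\]
has probability at least $c(t)\,\e^{-2a_j^2/t}$, where $c(t)>0$ does not depend on $j$.

On $\Omega_j$, the $C^1$-function $Z_s:=\varrho_{\tau+s}-W_s'-1$ satisfies, for $s\in[0,t]$,
\[
Z_0=a_j,\qquad Z_s<\varrho_{\tau+s}<Z_s+2,\qquad\dot Z_s=\frac12\,b(\varrho_{\tau+s}).
\]
Until $\varrho_{\tau+s}$ leaves $(a_j,N_j)$, property c.~gives $a_j\leq Z_s\leq a_j+s\,\beta(L_j)$. Since $a_j+2\leq L_j$ and $t\leq j$, no exit occurs for $s\leq t$. The monotonicity of $b$ now gives $\dot Z_s\geq b(Z_s)/2$. By \eqref{fast}, it follows that $Z_s\geq L_j$ for $s\in[2/j,t]$. This interval contains $t-\tau$. We have shown that
\begin{equation}\label{large drift}
\varrho_t\geq L_j\quad\text{and}\quad b(\varrho_t)\geq\beta(L_j)\geq L_j\quad\text{on }\Omega_j.
\end{equation}

\textbf{Step 3.} \textit{Testing against a radial vector field.} Let $Y:=\chi(r)\,\partial_r$, where $\chi$ is smooth and nondecreasing, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. The function $f:=1+\dv Y=1+\chi'+\chi b$ is nonnegative, and it equals $1+b$ where $r\geq2$. By \eqref{large drift},
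\[
\sP_tf(x)\geq L_j\,\mathbb{P}[\Omega_j]\geq c(t)\exp\big((j^2-2/t)\,a_j^2\big)
\]
for all large $j$. Thus $\sP_tf=\infty$ on $M\setminus\{o\}$.

Let $u\in L^1(M)\setminus\{0\}$ be nonnegative. Since $|Y|\leq1$, integration by parts gives
\[
\int_M\psi_n\,f\,\sP_tu\d\m\leq\big(1+\Vert\nabla\psi_n\Vert_\infty\big)\,\Vert u\Vert_1+\Vert\nabla\sP_tu\Vert_1.
\]
By Fatou's lemma and symmetry, $\Vert u\Vert_1+\Vert\nabla\sP_tu\Vert_1\geq\int_Mu\,\sP_tf\d\m=\infty$.
\end{proof}

\section{Proof of Theorem \ref{T:Gauss} and Corollary \ref{C:QI}}\label{S:proof3}

In this section we assume (D) and (P$_2$), and $r\in(0,1]$. Constants do not depend on $r$, on points of $M$, or on the functions involved.

\subsection{Two properties of the energy}

The functional $\sE_r$ is a seminorm, and $\sE_r(u)\leq C\,\Vert u\Vert_1$ by \eqref{average}.

\begin{lemma}\label{L:energy}
For every $u\in L^1(M)$ and every integer $L\geq1$,
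\begin{gather}
\sE_r(u)\leq C\int_M\fint_{\B_{2r}(x)}|u-u_{\B_{2r}(x)}|\d\m\d\m(x),\label{osc}\\
\iint_{\{\rho(x,y)<Lr\}}\frac{|u(x)-u(y)|}{V(x,r)}\d\m(y)\d\m(x)\leq C^L\,\sE_r(u).\label{chain}
\end{gather}
\end{lemma}

\begin{proof}
If $x,y'\in\B_r(y)$, then $y,y'\in\B_{2r}(x)$ and $V(x,2r)\leq C\,V(y,r)$. We write $\sE_r(u)$ as an integral over $(y,y')$ and insert an additional average over $x\in\B_r(y)$. Fubini's theorem gives
\[
\sE_r(u)\leq C\int_M\fint_{\B_{2r}(x)}\fint_{\B_{2r}(x)}|u(y)-u(y')|\d\m(y')\d\m(y)\d\m(x),
\]
and \eqref{osc} follows.

For \eqref{chain}, let $q_n$ be the $n$-fold iterate of the Markov kernel $q(x,y):=\One_{\B_r(x)}(y)/V(x,r)$. By (D) we have $\int_Mq(x,y)\d\m(x)\leq C$ for every $y$. The triangle inequality along the $n$ steps therefore gives
\[
\iint q_n(x,y)\,|u(x)-u(y)|\d\m(y)\d\m(x)\leq n\,C^n\,\sE_r(u).
\]
Let $n:=2L$ and $\rho(x,y)<Lr$. Choose points $x=x_0,\dots,x_n=y$ on a minimizing geodesic with $\rho(x_{i-1},x_i)<r/2$. Restricting the $i$-th intermediate variable in $q_n$ to $\B_{r/4}(x_i)$, we find
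\[
q_n(x,y)\geq\frac1{V(x,r)}\prod_{i=1}^{n-1}\frac{V(x_i,r/4)}{V(x_i,2r)}\geq\frac{c^n}{V(x,r)}.
\]
The last two displays imply \eqref{chain}.
\end{proof}

\subsection{From the energy to the gradient of the heat flow}

Given $u\in L^1(M)$, we fix a real-valued representative. With $\kappa$ as in \eqref{Gauss}, we put
\[
G(x):=\frac1{V(x,r)}\int_M\e^{-\kappa\rho(x,y)^2/(8r^2)}\,|u(y)-u(x)|\d\m(y).
\]
Decomposing into the regions $(L-1)r\leq\rho(x,y)<Lr$ and using \eqref{chain}, we obtain
\begin{equation}\label{G}
\Vert G\Vert_1\leq\sum_{L=1}^\infty\e^{-\kappa(L-1)^2/8}\,C^L\,\sE_r(u)\leq C\,\sE_r(u).
\end{equation}

\begin{lemma}\label{L:Cacc}
For every $x\in M$ and $s\in[r^2,4r^2]$,
\begin{gather}
|\sP_su-u(x)|+r^2\,|\Delta\sP_su|\leq C\,G(x)\quad\text{on }\B_{8r}(x),\label{sup}\\
r^2\fint_{\B_{4r}(x)}|\nabla\sP_{r^2}u|^2\d\m\leq C\,G(x)^2.\label{Cacc}
\end{gather}
Consequently,
\begin{equation}\label{upper}
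r\,\Vert\nabla\sP_{r^2}u\Vert_1+\Vert\sP_{3r^2}u-\sP_{r^2}u\Vert_1\leq C\,\sE_r(u).
\end{equation}
\end{lemma}

\begin{proof}
By stochastic completeness,
\[
\sP_su(z)-u(x)=\int_M\sfp_s(z,y)\,\big(u(y)-u(x)\big)\d\m(y).
\]
Thanks to \eqref{Gauss}, this identity can be differentiated in $s$ under the integral. For $z\in\B_{8r}(x)$ we have $V(z,\sqrt s)\geq c\,V(x,r)$ and $\rho(z,y)^2\geq\rho(x,y)^2/2-64r^2$. So \eqref{sup} follows from \eqref{Gauss}.

Let $v:=\sP_{r^2}u$. Let $\eta$ be a $1/r$-Lipschitz function with values in $[0,1]$ which equals $1$ on $\B_{4r}(x)$ and is supported in $\B_{8r}(x)$. Integration by parts and Young's inequality give
\[
\int_M\eta^2\,|\nabla v|^2\d\m\leq4\int_M|v-u(x)|^2\,|\nabla\eta|^2\d\m+2\int_M\eta^2\,|v-u(x)|\,|\Delta v|\d\m.
\]
With \eqref{sup} and (D), this proves \eqref{Cacc}.

In particular, $r\fint_{\B_{4r}(x)}|\nabla v|\d\m\leq C\,G(x)$. Integrating the bound for $\Delta\sP_su(x)$ over $s\in[r^2,3r^2]$ also gives $|\sP_{3r^2}u(x)-\sP_{r^2}u(x)|\leq C\,G(x)$. We integrate both estimates over $x$, and \eqref{upper} follows from \eqref{average} and \eqref{G}.
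\end{proof}

\subsection{From the gradient of the heat flow to the energy}

The inequality (P$_2$) only controls oscillations by $L^2$-means of the gradient. The next lemma shows that along the heat flow, $L^1$-means suffice up to an error which is small compared with the energy of the initial datum.

\begin{lemma}\label{L:key}
For every $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that for every $u\in L^1(M)$ and $r\in(0,1]$,
\[
\sE_r(\sP_{r^2}u)\leq\varepsilon\,\sE_r(u)+C_\varepsilon\,r\,\Vert\nabla\sP_{r^2}u\Vert_1.
\]
\end{lemma}

\begin{proof}
Let $v:=\sP_{r^2}u$, $f:=r\,|\nabla v|$ and $\delta\in(0,1/2]$. The constants $C$ below do not depend on $\delta$. Fix $x\in M$ and $z\in\B_{3r}(x)$, and put $B:=\B_{2\delta r}(z)\subset\B_{4r}(x)$. Let $\eta$ be a $1/(\delta r)$-Lipschitz function with values in $[0,1]$ which equals $1$ on $\B_{\delta r}(z)$ and vanishes outside $B$. By \eqref{sup}, both $|v-v_B|$ and $r^2\,|\Delta v|$ are at most $C\,G(x)$ on $B$. Hence
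\begin{align*}
\int_M\eta\,|\nabla v|^2\d\m&=-\int_B(v-v_B)\,\big(\langle\nabla\eta,\nabla v\rangle+\eta\,\Delta v\big)\d\m\\
&\leq\frac{C\,G(x)}{\delta r}\int_B|\nabla v|\d\m+\frac{C\,G(x)}{r^2}\int_B|v-v_B|\d\m.
\end{align*}
We apply (P$_2$) on $B$ to the last integral and multiply by $r^2/V(z,\delta r)$. With (D) and Young's inequality, this gives
\[
\fint_{\B_{\delta r}(z)}f^2\d\m\leq\frac{C\,G(x)}{\delta}\fint_Bf\d\m+C\delta\,\Big(G(x)^2+\fint_Bf^2\d\m\Big).
\]
Next we average over $z\in\B_{3r}(x)$. By \eqref{average}, (D) and \eqref{Cacc},
\begin{align*}
\fint_{\B_{2r}(x)}f^2\d\m&\leq\frac{C\,G(x)}{\delta}\fint_{\B_{4r}(x)}f\d\m+C\delta\,G(x)^2\\
&\leq C\delta\,G(x)^2+C\delta^{-3}\Big(\fint_{\B_{4r}(x)}f\d\m\Big)^2.
\end{align*}
Another application of (P$_2$) yields
\[
\fint_{\B_{2r}(x)}|v-v_{\B_{2r}(x)}|\d\m\leq C\delta^{1/2}\,G(x)+C\delta^{-3/2}\fint_{\B_{4r}(x)}f\d\m.
\]
Integrating over $x$ and using \eqref{osc}, \eqref{G} and \eqref{average}, we arrive at
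\[
\sE_r(v)\leq C\delta^{1/2}\,\sE_r(u)+C\delta^{-3/2}\,\Vert f\Vert_1.
\]
It remains to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of \textnormal{(i)} in Theorem \ref{T:Gauss}]
The first inequality in \eqref{twosided} is contained in \eqref{upper}. For the second, we may assume that $S:=\sup_{0<t\leq r^2}\Vert\nabla\sP_tu\Vert_1$ is finite. For $t\in(0,r^2]$ put
\[
\Phi(t):=\sE_{\sqrt t}(\sP_tu),
\]
and note that $\Phi\leq C\,\Vert u\Vert_1$. Let $2t\leq r^2$. By \eqref{chain} with $L=2$, we have $\Phi(2t)\leq C_1\,\sE_{\sqrt t}(\sP_t\sP_tu)$ for a constant $C_1$. Lemma \ref{L:key}, applied to $\sP_tu$ at scale $\sqrt t$ with $\varepsilon:=1/(2C_1)$, gives
\[
\Phi(2t)\leq\frac12\,\Phi(t)+C\sqrt t\,S.
\]
Iterating, we get $\Phi(t)\leq2^{-n}\,\Phi(2^{-n}t)+C\sqrt t\,S$ with $C$ independent of $n$. Since $\Phi$ is bounded,
\[
\Phi(t)\leq C\sqrt t\,S\quad\text{for every }t\in(0,r^2].
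\]
Now \eqref{upper}, applied to $\sP_tu$ at scale $\sqrt t$, shows $\Vert\sP_{4t}u-\sP_{2t}u\Vert_1\leq C\,\Phi(t)\leq C\sqrt t\,S$. Summing over $t=2^{-j}r^2$, $j\geq2$, we obtain $\Vert\sP_{r^2}u-u\Vert_1\leq C\,r\,S$. Finally,
\[
\sE_r(u)\leq\Phi(r^2)+C\,\Vert u-\sP_{r^2}u\Vert_1\leq C\,r\,S.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textnormal{(ii)} in Theorem \ref{T:Gauss}]
By \eqref{twosided}, inequality \eqref{IP} is equivalent to (iii) in Theorem \ref{T:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:QI}]
Let $g'$ be quasi-isometric to $g$, with $\Lambda\in\N$. Then $g'$ is complete and satisfies (D) and (P$_2$). Its ball of radius $r$ around $x$ lies between $\B_{r/\Lambda}(x)$ and $\B_{\Lambda r}(x)$. So by (D) and \eqref{chain}, its energy is at most $C\,\sE_r$. Hence \eqref{IP} passes from $g$ to $g'$, and the roles of the two metrics can be exchanged. If (P$_1$) holds, then \eqref{osc} and \eqref{average} give $\sE_r(\phi)\leq C\,r\,\Vert\nabla\phi\Vert_1$, which implies \eqref{IP}.
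\end{proof}

\appendix

\section{A counterexample with Gaussian heat kernel bounds}\label{S:example}

\subsection{Thin manifolds of revolution}

Let $p>1$ and $q:=1/(p-1)$. A positive function $w$ on $\R$ is an \emph{$A_p$-weight} if $(\fint_Iw)\,(\fint_Iw^{-q})^{1/q}$ is bounded uniformly over all bounded intervals $I$, the means being taken with respect to Lebesgue measure. By H\"older's inequality, $w\d x$ is then a doubling measure.

\begin{lemma}\label{L:revolution}
Let $\ell\colon\R\to(0,\infty)$ be smooth with $|\ell'|\leq1$, and suppose that $w:=\ell^{d-1}$ is an $A_p$-weight. Then the complete metric $\mathrm{d}x^2+\ell(x)^2g_{\mathbb{S}^{d-1}}$ on $\R\times\mathbb{S}^{d-1}$ satisfies \textnormal{(D)} and \textnormal{(P$_p$)} with constants independent of $R$.
\end{lemma}

\begin{proof}
By \cite[Section 9]{HK} it suffices to prove doubling and the weak form of (P$_p$), uniformly in the radius. Fix $z=(x,\theta)$ and $r>0$.

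Suppose $r\leq\ell(x)/16$. On $[x-8r,x+8r]$, the function $\ell$ lies between $\ell(x)/2$ and $2\ell(x)$. Over this interval, lengths are thus comparable within a factor $2$ to those of a round cylinder, which has nonnegative Ricci curvature. The inequalities of Bishop--Gromov and Buser \cite{Bus} on the cylinder give doubling and the weak form of (P$_1$) at $\B_r(z)$, with dilation $4$ and constants depending only on $d$.

Suppose $r>\ell(x)/16$. Put $I:=(x-2r,x+2r)$ and $Q:=I\times\mathbb{S}^{d-1}$, and let $U\subset\mathbb{S}^{d-1}$ be the ball of radius $1/32$ around $\theta$. Then
\[
(x-r/2,x+r/2)\times U\subset\B_r(z)\subset Q\subset\B_{60r}(z)\subset(x-60r,x+60r)\times\mathbb{S}^{d-1}.
\]
Since $w\d x$ is doubling, all these sets have comparable measure. This proves (D). Given a smooth $f$, let $\bar f(y)$ be its mean over $\{y\}\times\mathbb{S}^{d-1}$. As $\ell\leq18r$ on $I$, the $L^1$-Poincar\'e inequality of the sphere gives
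\[
\fint_Q|f-\bar f|\d\m\leq C\,r\fint_Q|\nabla f|\d\m.
\]
By H\"older's inequality and the $A_p$-condition, the oscillation of $\bar f$ on $I$ is at most
\[
\int_I|\bar f'|\d y\leq\Big(\int_I|\bar f'|^p\,w\d y\Big)^{1/p}\Big(\int_Iw^{-q}\d y\Big)^{1-1/p}\leq C\,r\,\Big(\fint_Q|\nabla f|^p\d\m\Big)^{1/p}.
\]
These two bounds give the weak form of (P$_p$) at $\B_r(z)$, with dilation $60$.
\end{proof}

\subsection{Proof of Theorem \ref{T:example}}

\begin{proof}[Proof of Theorem \ref{T:example}]
\textbf{Step 1.} \textit{The profile.} For $j\geq3$ let $x_j:=j^2$ and $y_j:=j^2+(\log j)^{-2}$, and let $Z$ be the set of all these points. Define
\[
h(x):=(1+|x|)^{-1/2},\qquad\lambda(s):=\big(\log(\e+1/s)\big)^{-2},\qquad\sigma:=\min\{\dist(\cdot,Z),1\}+h^{1/(d-1)}.
\]
The function $\sigma$ is $2$-Lipschitz and bounded by $2$. The function $\lambda$ is increasing and bounded by $1$, and $(\log\lambda)'(s)\leq2/s$. Put $\ell_0:=(h\,\lambda(\sigma))^{1/(d-1)}/10$. Then $\ell_0\leq\min\{1,\sigma\}/10$, and almost everywhere
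\[
|\ell_0'|\leq\ell_0\,\Big(\frac12+\frac4\sigma\Big)<\frac12.
\]
By mollification and a partition of unity, there is a smooth $\ell$ with $|\ell'|\leq1$ and $\ell_0/2\leq\ell\leq2\ell_0$. We equip $M:=\R\times\mathbb{S}^{d-1}$ with the metric from Lemma \ref{L:revolution}. Its weight $w=\ell^{d-1}$ is comparable to $h\,\lambda(\sigma)$.

\textbf{Step 2.} \textit{The $A_p$-condition.} Let $I$ be a bounded interval and $s_I:=\sup_I\sigma$. We claim that
\begin{equation}\label{sigma}
\fint_I(s_I/\sigma)^{1/2}\d x\leq C.
\end{equation}
If $s_I\geq4|I|$, this holds because $\sigma\geq s_I/2$ on $I$. Otherwise $s_I\leq4\min\{|I|,1\}$. Every interval of length $1$ contains at most two points of $Z$, whence
\[
\fint_I\min\{\dist(x,Z),1\}^{-1/2}\d x\leq C\min\{|I|,1\}^{-1/2},
\]
and \eqref{sigma} follows again.

For every $q>0$, on $I$ we have
\[
\Big(\frac{\lambda(s_I)}{\lambda(\sigma)}\Big)^q\leq\big(1+\log(s_I/\sigma)\big)^{2q}\leq C_q\,(s_I/\sigma)^{1/2}.
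\]
Direct integration shows $\fint_Ih\d x\leq C\inf_Ih$. Together with \eqref{sigma}, we obtain
\[
\fint_Iw\d x\leq C\,\lambda(s_I)\inf_Ih\quad\text{and}\quad\Big(\fint_Iw^{-q}\d x\Big)^{1/q}\leq\frac{C_q}{\lambda(s_I)\inf_Ih}.
\]
So $w$ is an $A_p$-weight for every $p>1$, and Lemma \ref{L:revolution} yields (D) and (P$_p$).

\textbf{Step 3.} \textit{The set.} Let $E:=\bigcup_{j\geq3}(x_j,y_j)\times\mathbb{S}^{d-1}$. On $[x_j,y_j]$ we have $c/j\leq h\leq1/j$, and at both endpoints $\sigma\leq j^{-1/(d-1)}$. Therefore
\[
\m[E]+\Var(\One_E)\leq C\sum_{j\geq3}\Big(\frac{y_j-x_j}{j}+w(x_j)+w(y_j)\Big)\leq C\sum_{j\geq3}\frac1{j\,(\log j)^2}<\infty.
\]

Let $r$ be small and $3\leq j\leq\exp(r^{-1/2})$, so that $y_j-x_j\geq r$. Consider a point $z=(x,\theta)$ with $x_j+r/8<x<x_j+r/4$. It belongs to $E$, and $w(x)\geq c\,\lambda(r/8)/j$. The ball of radius $r/4$ around $(x-r/2,\theta)$ is contained in $\B_r(z)\setminus E$. By (D), the mean of $|\One_E(z)-\One_E|$ over $\B_r(z)$ is thus at least $c$. Integrating over all such $z$ and summing over $j$, we get
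\[
\frac{\sE_r(\One_E)}{r}\geq c\,\lambda(r/8)\sum_{3\leq j\leq\exp(r^{-1/2})}\frac1j\geq c\,\lambda(r/8)\,r^{-1/2}.
\]
This tends to infinity as $r\downarrow0$. The second inequality in \eqref{twosided} now gives $\limsup_{t\downarrow0}\Vert\nabla\sP_t\One_E\Vert_1=\infty$.
\end{proof}

\end{document}
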